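\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\ks}{\mathfrak{k}}
\newcommand{\bd}{\partial(G,\PP)}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Relatively geometric actions of special groups]{Relatively geometric actions of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relatively hyperbolic group may act on a CAT(0) cube complex geometrically, or it may act relatively geometrically in the sense of Einstein--Groves, with its peripheral subgroups elliptic. We settle whether the first kind of action produces the second. Every virtually compact special group has a relatively geometric action with respect to each of its relatively hyperbolic structures. The peripheral subgroups may have any number of ends, and they do not need to be refined.

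Specialness cannot be dropped. We construct a compact nonpositively curved square complex whose fundamental group is relatively hyperbolic and has no relatively geometric action.
\end{abstract}

\subjclass[2020]{20F65, 20F67}
\maketitle

\section{Introduction}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. For hyperbolic groups this property has strong consequences. Agol \cite{Agol} proves that a cubulated hyperbolic group is virtually compact special, and Haglund--Wise \cite{HW} show that it is then linear with separable quasiconvex subgroups. Bergeron--Wise \cite{BW} show that a hyperbolic group is cubulated whenever limit sets of quasiconvex subgroups suitably separate the points of its boundary.

For a relatively hyperbolic pair $(G,\PP)$, Einstein--Groves \cite{EG1} introduce a second kind of cubulation. An action of $G$ on a CAT(0) cube complex is \emph{relatively geometric} if the quotient is compact, each $P\in\PP$ fixes a point, and each cell stabilizer is finite or conjugate to a finite index subgroup of a member of $\PP$. These actions behave well under Dehn filling and support much of the theory of special groups \cite{EG2}. They are known to exist for finite volume hyperbolic $3$--manifolds \cite{EG1}, using the surfaces of Cooper--Futer \cite{CF}, for small cancellation free products \cite{EN}, and for relative strict hyperbolizations \cite{LR}. There is a boundary criterion \cite{EG1} for one ended peripheral subgroups. Einstein--Krishna--Ng \cite{EKN} extend it to other peripheral subgroups, at the cost of refining $\PP$.

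This leaves a basic question. If $G$ is cubulated, or even virtually compact special, must $(G,\PP)$ act relatively geometrically? To our knowledge this has been open, even for hyperbolic $G$. The given hyperplanes are of no direct use, since they cut through the peripheral cosets. Moreover, two peripheral cosets may overlap, so that no hyperplane separates them, while a relatively geometric action has to pull them apart. We answer both forms of the question.

\begin{thmA}[Creating relatively geometric actions]
Let $G$ be a virtually compact special group that is hyperbolic relative to a finite collection $\PP$. Then $(G,\PP)$ acts relatively geometrically on a CAT(0) cube complex.
\end{thmA}

For example, Theorem~A applies to every relatively hyperbolic structure on a limit group \cite{Wise}, and to every cubulated group that is hyperbolic relative to virtually abelian subgroups \cite{Reyes}. For hyperbolic groups, a theorem of Groves--Manning \cite{GM2} supplies a converse.

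\begin{corB}
Let $\PP$ be a finite almost malnormal collection of quasiconvex subgroups of a hyperbolic group $G$. Then $G$ is cubulated if and only if each $P\in\PP$ is cubulated and $(G,\PP)$ acts relatively geometrically on a CAT(0) cube complex.
\end{corB}

Without specialness the answer is negative, already in dimension two.

\begin{thmC}[Obstructing relatively geometric actions]
There is a relatively hyperbolic pair $(G,\PP)$ such that $G$ is the fundamental group of a compact nonpositively curved square complex, and $(G,\PP)$ has no relatively geometric action on any CAT(0) cube complex.
\end{thmC}

The peripheral subgroups in Theorem~C have no nontrivial finite quotients. We do not know whether there is such an example with residually finite peripheral subgroups.

Theorem~A comes from a criterion that assumes neither one ended peripheral subgroups nor full wall stabilizers. A \emph{cut} is a subset of $G$ on whose frontier a relatively quasiconvex subgroup acts cocompactly (see Definition~\ref{cut}).

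\begin{thmD}[A criterion using separable cuts]
Let $(G,\PP)$ be relatively hyperbolic. Suppose that any two distinct points of the Bowditch boundary are separated by a cut $(A,S)$ such that $S\cap P$ is separable in $P$ for every conjugate $P$ of a member of $\PP$. Then $(G,\PP)$ acts relatively geometrically on a CAT(0) cube complex.
\end{thmD}

Several ingredients have close precedents. Our first walls are assembled from pieces of hyperplanes, like the bent hyperplanes of Fioravanti--Hagen \cite{FH}. We enlarge their stabilizers as in Mart\'inez-Pedroza \cite{MP} and Manning--Mart\'inez-Pedroza \cite{MMP}, and we add up their translates modulo $2$, as Wise does when building walls in cubical small cancellation quotients \cite{Wise}. The passage from walls to an action follows \cite{BW,HrW,EG1}. The count behind Theorem~C is a combinatorial form of the spectral criterion of \.Zuk \cite{Zuk}. Lubotzky--Manning--Wilton \cite{LMW} use related examples to show a limitation of the Malnormal Special Quotient Theorem.

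\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and proves some lemmas about angles. In Section~\ref{sec:special} we use specialness to separate any two boundary points by a cut. In Section~\ref{sec:join} we join translates of a cut along parabolic points to obtain a full cut. Section~\ref{sec:dual} studies the cube complex dual to full cuts and proves Theorem~D, Theorem~A and Corollary~B. Section~\ref{sec:example}, which does not depend on Sections~\ref{sec:special}--\ref{sec:dual}, proves Theorem~C.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the facts about relative hyperbolicity that we use and we define cuts. If a group $H$ acts on a set, a subset is \emph{$H$--finite} if it is a union of finitely many $H$--orbits. A subgroup is \emph{separable} if it is an intersection of finite index subgroups.

\subsection{Relatively hyperbolic groups}
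Let $G$ be finitely generated and hyperbolic relative to a finite collection $\PP$. Finite members of $\PP$ do not affect the definition of a relatively geometric action, so we discard them. The members of $\PP$ are finitely generated \cite{Osin}. Let $\Gamma$ be the Cayley graph for a finite generating set that contains a generating set of each $P\in\PP$.

The \emph{coned-off graph} $K$ is obtained from $\Gamma$ by adding one \emph{cone vertex} $v$ for each coset $C_v=gP$ with $P\in\PP$, and joining $v$ to every element of $C_v$. The stabilizer $P_v=gPg^{-1}$ acts freely on $C_v$, and $C_v$ spans a connected subgraph of $\Gamma$. The graph $K$ is hyperbolic and fine, meaning that each edge lies in only finitely many circuits of each length.

Bowditch \cite{Bow} gives the union $\overline G$ of the vertex set of $K$ and $\partial K$ a compact metrizable topology. Fix a metric $\rho$ on $\overline G$. The subset $G$ is open, discrete and dense, and its complement is the Bowditch boundary $\bd$. A basic neighborhood of a cone vertex $v$ consists of the points $x$ such that all geodesics from $v$ to $x$ miss a given finite set of vertices other than $v$. We use the following facts.

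\begin{enumerate}
\item[(R1)] Every sequence of distinct elements of $G$ has a subsequence such that $g_n\to a$, $g_n^{-1}\to b$, and $g_nx\to a$ uniformly on compact subsets of $\overline G\setminus\{b\}$. The action of $G$ on pairs of distinct points of $\bd$ is cocompact \cite{Bow,Ger}.
\item[(R2)] The translates of a pair of vertices of $K$ form a null collection in $\overline G$ \cite[Proposition~6.1]{Sri}. In particular, if $g_n\to a\in\bd$ then $g_nh\to a$ for each $h\in G$.
\item[(R3)] Distinct cone vertices have stabilizers with finite intersection. An infinite subgroup of $G$ either fixes a cone vertex or contains a \emph{loxodromic} element $g$, for which $g^n$ and $g^{-n}$ converge to distinct points of $\bd$ \cite{Bow,Tukia}.
\item[(R4)] For all $c\geq1$ and $\epsilon>0$ there is $R$ such that a $(c,c)$--quasigeodesic in $\Gamma$ missing the $R$--ball about $1$ has $\rho$--diameter at most $\epsilon$.
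\end{enumerate}
Fact (R4) combines Gerasimov's continuous map from a Floyd compactification onto $\overline G$ \cite{Ger} with Karlsson's observation \cite{Kar} that quasigeodesics far from $1$ have small Floyd length.

A subgroup $Q$ is \emph{relatively quasiconvex} if it preserves a nonempty, connected, quasi-isometrically embedded subgraph of $K$ with a $Q$--finite edge set \cite{MPW}. We call such a subgraph a \emph{core} for $Q$. A connected $Q$--invariant subgraph with a $Q$--finite edge set that contains a core is again a core. Finitely generated undistorted subgroups are relatively quasiconvex \cite{Hru}, and relative quasiconvexity is unchanged by passing to finite index subgroups or overgroups.

\subsection{Angles}
Let $v$ be a cone vertex. The \emph{angle} between $a,b\in C_v$ is their distance in $K-v$. This is a $P_v$--invariant metric on $C_v$, and its balls are finite because $K$ is fine. For a vertex $x\neq v$, let $\pi_v(x)\subset C_v$ be the set of second vertices of geodesics from $v$ to $x$. Let $d_v(x,y)$ be the supremum of the angles between a point of $\pi_v(x)$ and a point of $\pi_v(y)$.

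The lemmas below are versions of standard facts (compare \cite{Dah}). A \emph{$\lambda$--path} in $K$ is an edge path in which every subpath has length at most $\lambda$ times the distance between its endpoints.

\begin{lem}\label{angle}
For each $\lambda\geq1$ there is $\theta(\lambda)$ with the following property. Let $\alpha$ and $\beta$ be $\lambda$--paths from a cone vertex $v$ to vertices $x$ and $y$, and let $\gamma$ be a $\lambda$--path from $x$ to $y$ that misses $v$. Then the second vertices of $\alpha$ and $\beta$ make an angle of at most $\theta(\lambda)$.
\end{lem}

\begin{proof}
The triangle is $D$--slim for an integer $D=D(\lambda)$. Let $x'$ be the first vertex of $\alpha$ at distance $D+1$ from $v$, or let $x'=x$ if there is none. Then $x'$ is joined to $\beta\cup\gamma$ by a path of length at most $D$ missing $v$. Choose $y'\in\beta$ and a path to $\alpha\cup\gamma$ in the same way.

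If the first path ends on $\beta$, or the second on $\alpha$, it connects $\alpha-v$ to $\beta-v$. Otherwise the two paths and a subpath of $\gamma$ do so. All the endpoints involved lie within $2D+1$ of $v$. So the angle is at most $3\lambda(4D+2)+2D$.
\end{proof}

Put $\theta=\theta(1)$. If $d_v(x,y)>\theta$, then every geodesic from $x$ to $y$ passes through $v$. Taking $x=y$, we see that $\pi_v(x)$ has diameter at most $\theta$ and so is finite. The description of the neighborhoods of $v$ now shows that, for $x_n\in G$,
\begin{equation}\label{conv}
x_n\to v \iff \pi_v(x_n)\text{ eventually misses each finite subset of }C_v.
\end{equation}

\begin{lem}\label{chain}
Let $v_0,\dots,v_n$ be vertices with $v_i\neq v_{i+1}$. Suppose that for $0<i<n$ the vertex $v_i$ is a cone vertex and $d_{v_i}(v_{i-1},v_{i+1})>\theta$. Then every geodesic from $v_0$ to $v_n$ passes through the $v_i$ in order.
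\end{lem}

\begin{proof}
Assume the claim for $v_0,\dots,v_i$, where $0<i<n$. Then $v_0\neq v_i$ and $\pi_{v_i}(v_0)=\pi_{v_i}(v_{i-1})$. Hence $d_{v_i}(v_0,v_{i+1})>\theta$, and every geodesic from $v_0$ to $v_{i+1}$ passes through $v_i$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{core}
Let $L$ be a core for $Q$ and let $v$ be a cone vertex.
\begin{enumerate}
\item If $Q\cap P_v$ is infinite, then $v\in L$.
\item If $v\in L$, then the projection under $\pi_v$ of the other vertices of $L$ is $(Q\cap P_v)$--finite.
\end{enumerate}
\end{lem}

\begin{proof}
Geodesics of $L$ are $\lambda$--paths in $K$ for some fixed $\lambda$. If $v\notin L$, then by Lemma~\ref{angle} the vertices of $L$ project to a nonempty finite set. Since $Q\cap P_v$ acts freely on this set, we get (1).

If $v\in L$, Lemma~\ref{angle} with $x=y$ shows that $\pi_v(x)$ lies within angle $\theta(\lambda)$ of a neighbor of $v$ in $L$. These neighbors form a $(Q\cap P_v)$--finite set, which gives (2).
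\end{proof}

\subsection{Cuts}
For $A\subset G$, let $E(A)$ be the set of edges of $\Gamma$ with exactly one endpoint in $A$. We call $A$ and $G\setminus A$ the \emph{sides} of $A$.

\begin{defn}\label{cut}
A \emph{cut} is a pair $(A,S)$, where $S$ is a finitely generated relatively quasiconvex subgroup, $A\subset G$ is $S$--invariant, and $E(A)$ is nonempty and $S$--finite.
\begin{enumerate}
\item The cut \emph{separates} $\xi,\eta\in\bd$ if these points have neighborhoods in $\overline G$ whose intersections with $G$ lie in opposite sides of $A$.
\item The set $A$ \emph{splits} a cone vertex $v$ if both sides of $A$ meet $C_v$ in infinite sets.
\item The cut is \emph{full} if, for each cone vertex $v$, either $S\cap P_v$ has finite index in $P_v$, or $S\cap P_v$ is finite and $A$ does not split $v$.
\end{enumerate}
\end{defn}

The last clause matters when $P_v$ has more than one end, since $A$ can then split $v$ even though $S\cap P_v$ is trivial. Note that a coset meeting both sides of $A$ contains an edge of $E(A)$. So the cone vertices of such cosets form an $S$--finite set.

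\section{Separating boundary points in special groups}\label{sec:special}

In this section we prove the following theorem. It is the only place where specialness is used.

\begin{thm}\label{separate}
Suppose that $G$ is virtually compact special. Then any two distinct points $\xi,\eta\in\bd$ are separated by a cut $(A,S)$ with $S$ separable in $G$.
\end{thm}

We need two results of Haglund--Wise \cite{HW}. First, a finite index subgroup $G_0\leq G$ embeds in a finitely generated right-angled Artin group $\A$, and acts cocompactly on a convex subcomplex $X$ of the universal cover of the Salvetti complex of $\A$. Second, a subgroup of $G_0$ that acts cocompactly on a convex subcomplex of $X$ is separable in $G_0$, and hence in $G$.

The next lemma is a form of their double coset separability.

\begin{lem}\label{nocross}
For each finite set $\HH$ of hyperplanes of $X$, there is a finite index subgroup $G'\leq G_0$ such that the following holds for all $H_1,H_2\in\HH$ and $g\in G'$. If $H_1\neq H_2$, then $gH_1\neq H_2$. If $H_1$ does not cross $H_2$, then $gH_1$ does not cross $H_2$.
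\end{lem}

\begin{proof}
For a set $I$ of standard generators, let $r_I\colon\A\to\A_I$ be the retraction onto the subgroup that they generate. A direct computation gives
\[
\A_I\A_J=\{\,g\in\A \mid g=r_I(g)\,r_{I\cap J}(g)^{-1}\,r_J(g)\,\}.
\]
Since $\A$ is residually finite, this set is closed in the profinite topology.

Extend the hyperplanes to the universal cover of the Salvetti complex. By convexity of $X$, this creates no new coincidences or crossings. Let $H_i$ be dual to the edge from $x_i$ to $x_ia_i$, where $a_i$ is a standard generator. The set of $g\in\A$ with $gH_1=H_2$ is empty or equal to $x_2\A_{\lk a_1}x_1^{-1}$. The set of $g$ such that $gH_1$ crosses $H_2$ is empty or equal to $x_2\A_{\lk a_2}\A_{\lk a_1}x_1^{-1}$.

So we must avoid finitely many closed sets, none containing $1$. Some finite index subgroup of $\A$ misses them all, and we intersect it with $G_0$.
\end{proof}

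A halfspace of $X$, regarded as a set of vertices, is \emph{outer} for a convex subcomplex $B$ if it is disjoint from $B$ and its hyperplane is dual to an edge with an endpoint in $B$. Every vertex outside $B$ lies in an outer halfspace, as one sees from the first edge of a shortest path from $B$ to that vertex.

\begin{proof}[Proof of Theorem~\ref{separate}]
Choose $G_0$--equivariant maps $f\colon G\to X^{(0)}$ and $j\colon X^{(0)}\to G$. They are quasi-isometries, and $jf$ is at bounded distance from the identity. We first surround $\xi$ and $\eta$ by small halfspaces, and then repeat this pattern periodically.

Let $B$ be the convex hull of a large ball in $X$. It is a finite complex, so it has finitely many outer halfspaces. Halfspaces are convex. So by (R4) we can choose $B$ such that each outer halfspace $\hs$ has $j(\hs)$ of diameter less than $\rho(\xi,\eta)/2$. Let $\HH_\xi$ consist of the outer halfspaces $\hs$ such that $\xi$ is in the closure of $j(\hs)$, and define $\HH_\eta$ similarly.

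Every member of $\HH_\xi$ is disjoint from every member of $\HH_\eta$. Hence their hyperplanes are distinct and do not cross. If $g_n\to\xi$, then $jf(g_n)\to\xi$ by (R2), so $f(g_n)$ eventually lies in $\bigcup\HH_\xi$. The same holds for $\eta$.

Apply Lemma~\ref{nocross} to all hyperplanes dual to edges with an endpoint in $B$, obtaining $G'$. A hyperplane has \emph{type $\xi$} if it is a $G'$--translate of the hyperplane of a member of $\HH_\xi$, and similarly for $\eta$. No hyperplane has both types, and hyperplanes of different types do not cross. No hyperplane of either type is dual to an edge of $B$.

Delete from $X$ the open cubes that meet a hyperplane of either type, and let $\Omega$ be the component containing $B$. It is a convex subcomplex. The group $G'$ permutes the components and acts cocompactly on $X$, so the stabilizer $S$ of $\Omega$ in $G'$ acts cocompactly on $\Omega$. Thus $S$ is finitely generated, undistorted and separable in $G$. In particular it is relatively quasiconvex.

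Each outer halfspace of $\Omega$ has a hyperplane of type $\xi$ or $\eta$. Let $A_\xi$ and $A_\eta$ be the unions of the outer halfspaces of the two types. These sets are $S$--invariant, and they contain $\bigcup\HH_\xi$ and $\bigcup\HH_\eta$ respectively.

Consider outer halfspaces $\hs$ and $\ks$ of $\Omega$ of different types. Their hyperplanes do not cross and their union misses $\Omega$. Neither contains the other, since the edge leading from $\Omega$ into one of them is not dual to the hyperplane of the other. Hence $\hs\cap\ks=\varnothing$. No edge joins $\hs$ to $\ks$ either, as it would be dual to both hyperplanes. We conclude that
\[
X^{(0)}=A_\xi\sqcup\Omega^{(0)}\sqcup A_\eta,
\]
and that every edge leaving $A_\xi$ ends in $\Omega$.

Put $A=f^{-1}(A_\xi)$. The endpoints of edges in $E(A)$ are mapped by $f$ into a bounded neighborhood of $\Omega$, so $E(A)$ is $S$--finite. Elements of $G$ near $\xi$ lie in $A$ and elements near $\eta$ do not. Therefore $(A,S)$ is a cut separating $\xi$ and $\eta$.
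\end{proof}

\section{Joining translates of a cut along cone vertices}\label{sec:join}

The cut of Theorem~\ref{separate} avoids $\xi$ and $\eta$, but it may run through other parabolic points. In this section we repair it at those points without changing it near $\xi$ or $\eta$.

\begin{thm}\label{full}
Let $(A,S)$ be a cut separating $\xi$ and $\eta$. Suppose that $S_v=S\cap P_v$ is separable in $P_v$ for every cone vertex $v$. Then some full cut separates $\xi$ and $\eta$.
\end{thm}

We keep this notation for the rest of the section. A cone vertex $v$ is a \emph{joint} if $S_v$ is infinite or $A$ splits $v$. Let $\JJ$ be the set of joints. Since $S$ is finitely generated, we can add finitely many orbits of paths to a core for $S$ to obtain a core $L_0$ that contains $1$, $E(A)$ and all cone vertices split by $A$, and such that $L_0\cap\Gamma$ is connected. By Lemma~\ref{core}, $\JJ\subset L_0$. In particular $\JJ$ is $S$--finite.

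Let $F$ be the intersection of the closures in $\overline G$ of the two sides of $A$. Applying (R2) to the endpoints of an edge of $E(A)$ shows that $F$ contains every accumulation point of $S$. Every infinite subset of $C_v$ accumulates at $v$, so $F$ also contains $\JJ$. Since the cut separates $\xi$ and $\eta$, we can fix a compact neighborhood $U$ of $\{\xi,\eta\}$ that is disjoint from $F$. Let $Z$ be the union of the vertex set of $L_0$ and $S(U\cap G)$.

\begin{lem}\label{shadow}
There are $S_v$--finite sets $\Pi_v\subset C_v$ for $v\in\JJ$, with $\Pi_{sv}=s\Pi_v$ for $s\in S$, such that the following hold.
\begin{enumerate}
\item $\pi_v(x)\subset\Pi_v$ for every $x\in Z\setminus\{v\}$.
\item Each $x\in Z\cap G$ is joined to $1$ by a path in $\Gamma$ all of whose vertices project into $\Pi_v$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Z$ is $S$--invariant and $L_0\cap\Gamma$ is connected. So it suffices to treat one $v$ in each orbit, and in (2) to find a path from $x$ to $L_0\cap\Gamma$.

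We first show that $\Pi=\pi_v(Z\setminus\{v\})$ is $S_v$--finite. By Lemma~\ref{core} this is true of the projection of $L_0$. If it fails for $Z$, there are $s_n\in S$ and $x_n\in U\cap G$ such that the sets $\pi_v(s_nx_n)$ contain points of pairwise distinct $S_v$--orbits. Since $s_n\in L_0$, we may multiply each $s_n$ on the left by an element of $S_v$ so that $\pi_v(s_n)$ meets a fixed finite set. By \eqref{conv}, $s_nx_n\to v$ and no subsequence of $(s_n)$ converges to $v$.

If $s_n=s$ for infinitely many $n$, then $s^{-1}v\in U\cap\JJ$, which is impossible. Otherwise, by (R1), after passing to a subsequence we have $s_n\to a\neq v$ and $s_n^{-1}\to b\in F$. As $b\notin U$, we get $s_nx_n\to a$, a contradiction.

Now let $x\in Z\cap G$. Follow a geodesic in $K$ from $x$ towards $v$, stopping at its last vertex $x_1\in C_v$. The vertices passed project into $\pi_v(x)\subset\Pi$. Replace each passage through a cone vertex $u$ by a path in $C_u$. Each new vertex is adjacent to $u\neq v$, so it projects within angle $\theta$ of $\Pi$.

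Finally, join $x_1\in\Pi$ to $L_0$ by a path in $C_v$. Since $\Pi$ is $S_v$--finite and $L_0$ meets $C_v$, finitely many $S_v$--orbits of such paths suffice, and their vertices project to themselves. Let $\Pi_v$ consist of these vertices and the $\theta$--neighborhood of $\Pi$.
\end{proof}

For $v\in\JJ$, consider the elements $p\in P_v$ such that some point of $p\Pi_v$ is within angle $\theta$ of $\Pi_v$. Balls of angles are finite, so these elements form finitely many double cosets of $S_v$. By separability, there is a finite index subgroup $P'_v\leq P_v$ that contains $S_v$ and misses all the other double cosets in this list. Thus
\begin{equation}\label{far}
\text{every angle between $\Pi_v$ and $p\Pi_v$ exceeds $\theta$, for $p\in P'_v\setminus S$.}
\end{equation}
We choose these subgroups so that $P'_{sv}=sP'_vs^{-1}$ for $s\in S$. Let $Q$ be the group generated by $S$ and all the $P'_v$. It is finitely generated.

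\begin{lem}\label{tree}
The group $Q$ has the following properties.
\begin{enumerate}
\item $Q$ is relatively quasiconvex.
\item For a cone vertex $v$, the group $Q\cap P_v$ has finite index in $P_v$ if $v\in Q\JJ$, and is finite otherwise.
\item For $q\in Q\setminus S$, the set $(U\cap G)\cup\{1\}$ lies in one side of $qA$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $S$ permutes the groups $P'_v$ by conjugation, each $q\in Q\setminus S$ can be written as $q=p_1\cdots p_ns$ with $s\in S$, $p_i\in P'_{u_i}$ and $u_i\in\JJ$. Take $n\geq1$ minimal. Then $p_i\notin S$ and $u_i\neq u_{i+1}$. Put
\[
g_0=1,\qquad g_i=p_1\cdots p_i,\qquad w_i=g_{i-1}u_i=g_iu_i .
\]
The vertices $w_i$ and $w_{i+1}$ are distinct and lie in $g_iL_0$.

Let $x\in L_0$ and $y\in qL_0=g_nL_0$ be vertices, and consider the sequence
\begin{equation}\label{seq}
x,\ w_1,\ \dots,\ w_n,\ y,
\end{equation}
where we omit $x$ if $x=w_1$ and omit $y$ if $y=w_n$. Suppose that $w_i$ is an interior term. After translation by $g_{i-1}^{-1}$ it becomes $u_i$, the preceding term lies in $L_0-u_i$, and the following term lies in $p_i(L_0-u_i)$. By Lemma~\ref{shadow}(1) and \eqref{far}, Lemma~\ref{chain} applies. So every geodesic from $x$ to $y$ passes through the terms of \eqref{seq} in order.

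Let $L=QL_0$. Consecutive terms of \eqref{seq} lie in a common translate of $L_0$. Hence $L$ is connected, and if $d_{L_0}\leq\lambda\, d_K$ on the vertices of $L_0$, then $d_L\leq\lambda\, d_K$ on the vertices of $L$. Thus $L$ is a core for $Q$, proving (1).

The first half of (2) holds by construction. Suppose that $Q\cap P_v$ is infinite. Then $v\in L$ by Lemma~\ref{core}, and after a translation $v\in L_0$. If $S_v$ is infinite, then $v\in\JJ$. Otherwise some $q\in Q\setminus S$ fixes $v$, and we can take $x=y=v$. The geodesic from $x$ to $y$ is then constant, so $v=w_1\in\JJ$. This proves (2).

For (3), put $v=u_1=w_1$. We claim that every vertex $y\neq v$ of $qL_0$ has $\pi_v(y)\subset p_1\Pi_v$. This is clear if $n=1$. If $n\geq2$, then every geodesic from $v$ to $y$ passes through $w_2=p_1u_2$, so
\[
\pi_v(y)=p_1\pi_v(u_2)\subset p_1\Pi_v .
\]
By \eqref{far}, $p_1\Pi_v$ is disjoint from $\Pi_v$. So the paths in Lemma~\ref{shadow}(2) miss $qL_0$. As $E(qA)\subset qL_0$, each such path stays in one side of $qA$.
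\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
Index the translates $qA$ by the cosets $qS\in Q/S$. Since $E(A)$ is $S$--finite and edge stabilizers are finite, each edge of $\Gamma$ lies in only finitely many of the sets $E(qA)$. Let $A'$ be the set of $g\in G$ such that $1$ and $g$ lie in opposite sides of an odd number of these translates.

An edge belongs to $E(A')$ exactly when it belongs to an odd number of the sets $E(qA)$. So $E(A')$ is $Q$--invariant and $Q$--finite. As $\Gamma$ is connected, $Q$ permutes the two sides of $A'$, and a subgroup $Q'$ of index at most $2$ preserves $A'$. By Lemma~\ref{tree}(3), the sets $A$ and $A'$ induce the same partition of $U\cap G$. Therefore $(A',Q')$ is a cut separating $\xi$ and $\eta$.

By Lemma~\ref{tree}(2), it remains to show that $A'$ does not split a cone vertex $v\notin Q\JJ$. No translate $qA$ splits $v$. The cone vertices whose cosets meet both sides of $A$ form an $S$--finite set, and $Q\cap P_v$ is finite. Hence only finitely many translates $qA$ have both sides meeting $C_v$. On $C_v$, the indicator function of $A'$ is therefore a constant plus a finite sum, modulo $2$, of functions that are constant outside finite sets. So $A'$ does not split $v$.
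\end{proof}

\section{Cubulating with full cuts}\label{sec:dual}

In this section we turn full cuts into an action and then prove the positive results of the introduction.

\begin{thm}\label{dual}
If any two distinct points of $\bd$ are separated by a full cut, then $(G,\PP)$ acts relatively geometrically on a CAT(0) cube complex.
\end{thm}

We work in the cusped space $Y$ of Groves--Manning \cite{GM1}. This is a locally finite hyperbolic graph obtained from $\Gamma$ by attaching a horoball along each coset $C_v$. The horoball has vertex set $C_v\times\{0,1,2,\dots\}$, the second coordinate being the \emph{depth}. The horoballs are uniformly quasiconvex.

For a finitely generated relatively quasiconvex subgroup $Q$, let $Y_Q$ be the union of $Q$ and the horoballs over those $C_v$ for which $Q\cap P_v$ is infinite. By Lemma~\ref{core}, there are finitely many $Q$--orbits of these horoballs. The set $Y_Q$ is quasiconvex in $Y$. Indeed, geodesics between points of $Q$ meet $\Gamma$ only within a bounded distance of $Q$ \cite{Hru,MMP}. Such a neighborhood of $Q$ meets each remaining coset in a set of uniformly bounded diameter, so these geodesics enter the remaining horoballs only to a bounded depth.

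\begin{proof}[Proof of Theorem~\ref{dual}]
Being separated by a given cut is an open condition on pairs of boundary points. By (R1), there are finitely many full cuts whose translates separate all pairs of distinct points.

Extend each of these translates $A$ to a set of vertices of $Y$ by adding the vertices of positive depth over each $C_v$ for which $A\cap C_v$ is infinite. The extended set and its complement form a \emph{wall}. Let $\WW$ be the resulting $G$--finite set of walls. The stabilizer $G_W$ of a wall $W$ preserves $E(A)$, so it contains the group of the cut with finite index. For one wall in each orbit put $Y_W=Y_{G_W}$, and extend this equivariantly. We make two observations.

First, each vertex of $Y$ lies in only finitely many of the sets $Y_W$. It lies in only finitely many cosets of the chosen stabilizers and in only finitely many horoballs. Moreover, the walls $W$ with $G_W\cap P_v$ infinite form a $P_v$--finite set, in which each orbit is finite by fullness.

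Second, there is $r$ such that, for each $W$, the $r$--neighborhood $N_W$ of $Y_W$ is connected and contains every edge joining the two sides of $W$. This is clear for edges of $\Gamma$. Any other such edge joins some $g\in C_v$ to the vertex of depth one above it. If $G_W\cap P_v$ is infinite, the edge lies in the horoball contained in $Y_W$. Otherwise the cut does not split $v$, and $g$ lies in the side that meets $C_v$ in a finite set. These elements $g$ form a $G_W$--finite set, which proves the observation.

It follows that finitely many walls separate any two vertices of $Y$. Let $\XX$ be the dual CAT(0) cube complex \cite{Sag,Nica}. Each vertex of $Y$ determines a vertex of $\XX$, and the combinatorial distance between two such vertices is the number of walls separating them. All vertices of positive depth over $C_v$ determine the same vertex $x_v$. So $P_v$ fixes $x_v$.

\emph{The action is cocompact.} Suppose that $N_W\cap N_{W'}=\varnothing$. Then $N_{W'}$ misses one side of $W$ and $N_W$ misses one side of $W'$. No edge leaves the intersection of these two sides, so it is empty and the walls do not cross.

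Now consider a finite family of pairwise crossing walls. The sets $N_W$ are uniformly quasiconvex and pairwise intersect. By the coarse Helly property of hyperbolic spaces \cite{CDV}, some vertex $y$ lies within a uniform distance $R$ of all the corresponding sets $Y_W$. If $y$ has depth greater than $R$, then all these sets contain the horoball of $y$. So in either case some element of $G$ lies within $2R$ of all of them.

By the first observation, there are finitely many orbits of such families. Hence $\XX$ is finite dimensional. A maximal cube is determined by its hyperplanes, so there are finitely many orbits of cubes.

\emph{The cell stabilizers are as required.} Let $g$ be loxodromic. Some wall $W$ comes from a cut that separates the limits of $g^n$ and $g^{-n}$. So there is $n_0$ such that the $g^n$ with $n\geq n_0$ lie in one side of $W$ and the $g^{-n}$ lie in the other. The walls $g^kW$ are then distinct, and those with $|k|\leq n-n_0$ separate $g^{-n}$ from $g^n$. Thus $g$ has unbounded orbits in $\XX$.

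Let $c$ be a cube with infinite stabilizer $G_c$. By the previous paragraph and (R3), $G_c\leq P_v$ for some $v$. The group $G_c$ permutes the finitely many walls that separate $x_v$ from a vertex of $c$. Each of these walls therefore has infinite stabilizer in $P_v$, and this stabilizer has finite index by fullness. A finite index subgroup of $P_v$ preserves all these walls and fixes $x_v$, so it fixes every vertex of $c$. Hence $G_c$ has finite index in $P_v$.
\end{proof}

\begin{proof}[Proof of Theorems D and A]
Theorem~D follows from Theorems~\ref{full} and~\ref{dual}. If $S$ is separable in $G$, then $S\cap P_v$ is separable in $P_v$. So Theorem~A follows from Theorem~\ref{separate} and Theorem~D.
\end{proof}

\begin{proof}[Proof of Corollary B]
The pair $(G,\PP)$ is relatively hyperbolic \cite{Bow}. If $G$ is cubulated, then so are its quasiconvex subgroups \cite{SW}. Also $G$ is virtually compact special \cite{Agol}, so Theorem~A applies.

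Conversely, suppose that the members of $\PP$ are cubulated. Then the cell stabilizers of a relatively geometric action are quasiconvex and virtually compact special. By \cite[Theorem~D]{GM2}, a hyperbolic group acting cocompactly on a CAT(0) cube complex with such stabilizers is virtually compact special. Such a hyperbolic group is cubulated, by Theorem~A with the empty peripheral collection.
\end{proof}

\section{Obstructing relatively geometric actions}\label{sec:example}

In this section we prove Theorem~C. We attach groups without finite quotients to the vertex links of a complex of triangles, and then show that the links expand too well for a wall to pass through them.

Let $T$ be the $2$--skeleton of the $5$--simplex. Each edge lies in four triangles, and each vertex link is the complete graph $K_5$. Remove a small open neighborhood of each vertex. The result $T_0$ is a union of hexagons, and it contains disjoint copies $L_1,\dots,L_6$ of $K_5$.

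Cut each hexagon into six squares by joining its center to the midpoints of its sides. Each vertex link of $T_0$ is a $6$--cycle, a $K_{2,4}$, a path of length two, or a star with four edges. In the last two cases the directions along $L_i$ are leaves of the link. So $T_0$ is nonpositively curved and each $L_i$ is locally convex.

By Burger--Mozes \cite{BM}, there is a compact square complex $N$, covered by a product of two trees, whose fundamental group is infinite and simple. Choose a closed edge path in $N$ that is a local geodesic. In each $L_i$, take the six $3$--cycles of $K_5$ through a fixed vertex. They represent a basis of $\pi_1L_i$. Join each of these cycles by a cylinder to the chosen path in a new copy of $N$, after subdividing $T_0$ and $N$ so that the lengths agree.

The resulting compact square complex $V$ is nonpositively curved \cite[Chapter~II.11]{BH}. Let $V_i$ be the union of $L_i$ with its cylinders and copies of $N$. Put $G=\pi_1V$, $P_i=\pi_1V_i$ and $\PP=\{P_1,\dots,P_6\}$.

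\begin{lem}\label{exlem}
The group $G$ is torsion-free and hyperbolic relative to $\PP$. No $P_i$ has a proper finite index subgroup.
\end{lem}

\begin{proof}
The complex $V$ is aspherical, so $G$ is torsion-free. The group $P_i$ is generated by $\pi_1L_i$ and copies of $\pi_1N$, and each basis element of $\pi_1L_i$ is conjugate into one of these copies. So every homomorphism from $P_i$ to a finite group is trivial.

The complex $T_0$ deformation retracts to the incidence graph of the edges and triangles of $T$. This carries $L_i$ homeomorphically onto the subgraph spanned by the simplices containing the $i$th vertex. Two such subgraphs intersect in a tree. Hence the groups $\pi_1L_i$ form a malnormal collection of finitely generated subgroups of the free group $\pi_1T_0$, which is therefore hyperbolic relative to them \cite{Bow}. The group $G$ is obtained by amalgamating each $P_i$ along the peripheral subgroup $\pi_1L_i$. By the combination theorem of Dahmani \cite{DahC} (see also \cite[Theorem~1.4]{BiW}), $G$ is hyperbolic relative to $\PP$.
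\end{proof}

In the universal cover of $V$, collapse each lift of each $V_i$ to a point. We obtain a connected complex of triangles $D$ with $G\backslash D=T$. The action is free on edges and on triangles. The vertices of $D$ correspond to the cone vertices, and we write $P_v$ for their stabilizers as before. The link of $v$ is the preimage of some $L_i$ in the universal cover of $V_i$. It is a $4$--regular forest whose quotient by $P_v$ is $K_5$.

\begin{lem}\label{count}
Let $Q\leq G$ be such that, for every vertex $v$ of $D$, either $Q\cap P_v=1$ or $P_v\leq Q$. Let $A$ be a $Q$--invariant set of vertices of $D$ such that the edges leaving $A$ form a $Q$--finite set. Then the vertices with $Q\cap P_v=1$ lie all in $A$ or all outside $A$.
\end{lem}

\begin{proof}
We work in $Q\backslash D$, where each link is a $4$--regular forest or $K_5$. There are no loop edges, since this complex maps to $T$. Call an edge \emph{marked} if it has exactly one endpoint in $A$. Alter $A$ at vertices with link $K_5$ so as to minimize the number $m$ of marked edges. It suffices to show that $m=0$.

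Let $a_v$ be the number of marked edges at $v$. Let $b_v$ be the number of corners at $v$ that lie between a marked and an unmarked edge. A triangle has zero or two marked edges, and each edge lies in four triangles. So there are $2m$ triangles with marked edges, each having two corners of this kind. Therefore
\[
\sum_v b_v=4m=2\sum_v a_v .
\]

Suppose that $a_v>0$. If the link of $v$ is a forest, the marked edges span at most $a_v-1$ edges of the link. Hence
\[
b_v\geq 4a_v-2(a_v-1)>2a_v .
\]
If the link is $K_5$, then $a_v\leq2$ by minimality, since moving $v$ to the other side replaces $a_v$ by $5-a_v$. Hence $b_v=a_v(5-a_v)>2a_v$. It follows that every $a_v$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $(G,\PP)$ acts relatively geometrically on a CAT(0) cube complex $\XX$. By Lemma~\ref{exlem}, each cell stabilizer is trivial or equal to some $P_v$, and each $P_v$ fixes a vertex of $\XX$. So there is an equivariant map $f\colon D^{(0)}\to\XX^{(0)}$.

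Let $\hs$ be a halfspace of $\XX$ with stabilizer $Q$. Suppose that $Q\cap P_v\neq1$. This infinite group fixes $f(v)$, so it fixes the unique edge dual to the hyperplane of $\hs$ that is nearest to $f(v)$. By (R3), the stabilizer of this edge is $P_v$. Since $P_v$ has no subgroup of index two, $P_v\leq Q$.

There are finitely many $G$--orbits of pairs consisting of an edge of $D$ and a hyperplane separating the images of its endpoints. So the edges leaving $f^{-1}(\hs)$ form a $Q$--finite set, and Lemma~\ref{count} applies. We conclude that a hyperplane separating $f(u)$ from $f(v)$ is dual to an edge whose stabilizer is $P_u$ or $P_v$.

Let $k$ be the number of $G$--orbits of edges of $\XX$. By (R3), each $P_v$ is its own normalizer, so each orbit contains at most one edge with stabilizer $P_v$. Hence $f(u)$ and $f(v)$ are at distance at most $2k$ for all $u$ and $v$. Thus $G$ has a bounded orbit, so it fixes a point and stabilizes a cube. This is impossible, as $G$ is neither trivial nor equal to any $P_v$.
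\end{proof}

\end{document}
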